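\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Orbits of hyperbolic automorphisms of $\bC^n$]{Escape, Trapping and Hyperbolicity for regular polynomial Automorphisms of $\bC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shafikov and Wolf which classifies
the orbits of a hyperbolic regular polynomial automorphism of $\bC^n$. One
lemma on sequences of real numbers controls the orbits both near infinity and
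near the Julia set. The interior of $K^+$ is then described by a single limit
of the iterates, without any study of individual Fatou components. Apart from
elementary complex analysis, the only result we quote is the shadowing lemma.
\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial automorphism $f$ of $\bC^n$, $n\ge2$, and let $I^+$ and
$I^-$ be the indeterminacy sets of $f$ and $f^{-1}$ as rational maps of
$\bP^n$. Following Sibony \cite{Si}, one calls $f$ \emph{regular} if
$\deg f>1$ and $I^+\cap I^-=\emptyset$. The basic examples are the complex
H\'enon maps. Write $K^+$ and $K^-$ for the sets of points with bounded forward
and bounded backward orbit, and put
\[
K=K^+\cap K^-,\qquad J^\pm=\partial K^\pm,\qquad J=J^+\cap J^-.
\]

Bedford and Smillie \cite{BS} determined the behavior of all orbits of a
H\'enon map whose Julia set $J$ is hyperbolic. Shafikov and Wolf
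\cite[Thm.~1.1]{SW} extended this classification to every dimension. Our
purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Suppose that $f$ is a regular polynomial automorphism of $\bC^n$ and that $J$
is a hyperbolic set for $f$. Every $p\in\bC^n$ which is not a repelling
periodic point satisfies exactly one of the following as $k\to\infty$.
\begin{enumerate}
\item[(i)] $|f^k(p)-f^k(q)|\to0$ for some $q\in J$;
\item[(ii)] $|f^k(p)-f^k(\alpha)|\to0$ for some attracting periodic point $\alpha$;
\item[(iii)] $|f^k(p)|\to\infty$.
\end{enumerate}
\end{theorem}

If $|\det Df|\le1$, which is the normalization adopted in \cite[\S2]{SW},
there are no repelling periodic points and the theorem applies to every $p$.
For $|\det Df|>1$ the exception is necessary, although the statement in
\cite{SW} does not mention it (see the remark at the end of Section~4). The
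definition of hyperbolicity in \cite{SW} also requires the periodic points to
be dense in $J$; we do not need this. The dimension estimates of
\cite[\S5]{SW} are not discussed here.

The proof in \cite{SW} starts from Sibony's results on the dynamics at
infinity and builds a filtration of $\bC^n$. It then uses stable manifolds,
local product structure and shadowing to describe the stable set of $J$. For
$\inte K^+$ it refers to the proof of \cite[Thm.~5.6]{BS}, where three facts
are established: no component wanders, every periodic component is an
attracting basin, and the number of basins is finite.

Our argument rests on two observations. First, regularity and hyperbolicity
both give inequalities of the form $\max(a_{k-1},a_{k+1})\ge2a_k$ along an
orbit, and a sequence of this kind either tends to infinity or is halved at
each step (Lemma~\ref{double}). This replaces the filtration and all uses of
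invariant manifolds. Second, all orbits in $\inte K^+$ accumulate on one
compact subset of $\inte K^+$. A limit of the iterates therefore has compact
image, and so is locally constant (Proposition~\ref{trap}). The three facts
about $\inte K^+$ follow at once.

The separate ingredients have precedents. A halving estimate near infinity
appears, over non-archimedean fields, in the work of Kawaguchi \cite[\S3]{Ka}.
Inequality \eqref{three} below is the uniform expansivity of Eisenberg and
Hedlund \cite{EH}; compare Ma\~n\'e \cite{Ma}. The volume argument in
Lemma~\ref{volume} goes back to Friedland and Milnor \cite{FM}.
Proposition~\ref{trap} combines the usual construction of an attractor
\cite{Co} with a variant of the classical fixed point theorem for holomorphic
self-maps with relatively compact image (see \cite{Ri}, \cite{EaH}). The use
of normality to place orbits near $J$ in $J^+$, and the use of shadowing for
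alternative (i), are as in \cite{BS} and \cite{SW}. The main new point is that
the attractor argument can be applied to all of $\inte K^+$ at the same time.

Section~2 fixes the notation and records the one consequence of regularity
that we need. Section~3 contains the escape and trapping properties, which do
not depend on hyperbolicity. Theorem~\ref{main} is proved in Section~4.

\section{Regular polynomial automorphisms}

Unless stated otherwise, $f$ is a regular polynomial automorphism of $\bC^n$.
Its Jacobian $\det Df$ is a polynomial without zeros, hence a constant. We
write $B(z,r)$ for the closed Euclidean ball with center $z$ and radius $r$.

Let $P^\pm$ be the homogeneous part of $f^{\pm1}$ of top degree $d^\pm$. Both
degrees are at least two, because the inverse of an affine map is affine. We
have $I^\pm=\{[z:0]:P^\pm(z)=0\}$, so regularity means that
$\max(|P^+|,|P^-|)\ge c$ on the unit sphere for some $c>0$. Thus for each
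$z\neq0$ one of the two signs gives
$|f^{\pm1}(z)|\ge c|z|^{d^\pm}-O(|z|^{d^\pm-1})$. Consequently there is $R>0$
such that
\begin{equation}\label{infinity}
\max\bigl(|f(z)|,|f^{-1}(z)|\bigr)\ge2|z|\qquad\text{whenever }|z|>R.
\end{equation}

The sets $K^\pm$, $\inte K^\pm$, $J^\pm$, $K$ and $J$ are invariant under $f$
and $f^{-1}$. Let $\omega(p)$ be the set of limits of convergent subsequences
of $(f^k(p))_{k\ge0}$. For $p\in K^+$ this set is compact and
$f(\omega(p))=\omega(p)$. Hence
\begin{equation}\label{omega}
\omega(p)\subset K\qquad\text{for all }p\in K^+.
\end{equation}

A point $\alpha$ of period $m$ is \emph{attracting} if all eigenvalues of
$Df^m(\alpha)$ have modulus less than one, and \emph{repelling} if it is
attracting for $f^{-1}$. If $\alpha$ is attracting, then $f^m$ is a
contraction near $\alpha$ in a suitable norm, so
$|f^k(z)-f^k(\alpha)|\to0$ for all $z$ near $\alpha$. The latter property is
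the definition used in \cite{SW}. Our proof is valid for either definition.

\section{Escape and trapping properties}

We begin with the lemma on sequences. It will be applied to norms of points,
to norms of tangent vectors and to distances between orbits.

\begin{lemma}\label{double}
Let $\rho\ge0$, and let $(a_k)_{k\ge0}$ be nonnegative numbers such that
$\max(a_{k-1},a_{k+1})\ge2a_k$ whenever $k\ge1$ and $a_k>\rho$. Then either
$a_k\to\infty$, or $a_{k+1}\le\max(\rho,a_k/2)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Suppose that $a_{k+1}>\max(\rho,a_k/2)$ for some $k$. Since $a_k<2a_{k+1}$,
the hypothesis forces $a_{k+2}\ge2a_{k+1}$. In particular
$a_{k+2}>\max(\rho,a_{k+1}/2)$, and by induction the sequence at least doubles
at every later step.
\end{proof}

\begin{proposition}[\bf Escape]\label{escape}
If $p\notin K^+$, then $|f^k(p)|\to\infty$. Moreover,
\begin{equation}\label{Kplus}
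K^+=\{p:|f^k(p)|\le\max(R,2^{-k}|p|)\text{ for all }k\ge0\}.
\end{equation}
The same holds for $f^{-1}$ and $K^-$. In particular, $K^\pm$ is closed, and
$K$ and $J$ are compact.
\end{proposition}

\begin{proof}
By \eqref{infinity}, Lemma~\ref{double} applies to $a_k=|f^{\pm k}(p)|$ with
$\rho=R$. This gives everything except the boundedness of $K$. If $p\in K$,
then \eqref{Kplus} applied to $f^{-k}(p)$ yields
$|p|\le\max(R,2^{-k}|f^{-k}(p)|)$. Letting $k\to\infty$ we get $|p|\le R$.
\end{proof}

\begin{lemma}\label{volume}
If $|\det Df|\le1$, then $K\setminus J\subset\inte K^+$.
\end{lemma}

\begin{proof}
Put $Y=K^-\cap B(0,R)$. By Proposition~\ref{escape}, $K^-$ is the increasing
union of the sets $f^k(Y)$, $k\ge0$. Each of them has volume at most $\vol Y$,
so $K^-\setminus Y$ has volume zero. Its open subset
$(\inte K^-)\setminus B(0,R)$ is therefore empty. Thus $\inte K^-$ is a
bounded invariant open set, and hence lies in $\inte K^+$. It remains to note
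that $K\setminus J\subset\inte K^+\cup\inte K^-$.
\end{proof}

The next result holds for any holomorphic automorphism. The open set in it may
have infinitely many components.

\begin{proposition}[\bf Trapping]\label{trap}
Let $f$ be a holomorphic automorphism of $\bC^n$, and let $U\subset\bC^n$ be
open with $f(U)=U$. Suppose that some compact set $L\subset U$ meets
$\omega(p)$ for every $p\in U$. Then there is a finite set $A=f(A)\subset U$ of
attracting periodic points such that $\dist(f^k(p),A)\to0$ locally uniformly
on $U$.
\end{proposition}

\begin{proof}
Take an open set $W\supset L$ whose closure is a compact subset of $U$. The
open sets $f^{-k}(W)$, $k\ge1$, cover $U$, so those with $k\le m$ cover
$\overline W$ for some $m$. Put
\[
Q=\overline W\cup f(\overline W)\cup\dots\cup f^{m-1}(\overline W),
\qquad A=\bigcap_{k\ge0}f^k(Q).
\]
The set $Q\subset U$ is compact. If $z\in\overline W$, then $f^k(z)\in W$ for
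some $1\le k\le m$, and so $f^m(z)\in f^{m-k}(W)\subset Q$. Therefore
$f(Q)\subset Q$. A compact subset of $U$ is covered by finitely many of the
sets $f^{-k}(W)$, so all sufficiently high iterates map it into $Q$. As the
compact sets $f^k(Q)$ decrease to $A$, we obtain $f(A)\subset A$ and
$\dist(f^k(p),A)\to0$ locally uniformly on $U$.

By Montel's theorem a subsequence $f^{k_j}$ converges locally uniformly on $U$
to a holomorphic map $h$, and $h(U)\subset A$. Conversely, any $a\in A$ can be
written as $f^{k_j}(z_j)$ with $z_j\in Q$. Then $a=h(z)$ for any limit point
$z\in Q$ of $(z_j)$. Hence
\[
h(U)=h(Q)=A.
\]

Let $\varphi$ be a coordinate function of $h$. The set $\varphi(U)=\varphi(Q)$
is compact. It is the union of an open set $O\subset\bC$, coming from the
components of $U$ on which $\varphi$ is nonconstant, and a countable set,
coming from the other components. Thus $O$ is bounded, and
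$\partial O\subset\varphi(U)\setminus O$ is countable. This forces
$O=\emptyset$, since every ray issuing from a point of $O$ would meet
$\partial O$. So $h$ is locally constant, and $A=h(Q)$ is finite.

Being injective, $f$ permutes $A$. Let $\alpha\in A$ have period $\ell$, and
write $k_j=\ell s_j+r_j$ with $0\le r_j<\ell$. Then
\[
Df^{r_j}(\alpha)\,\bigl(Df^\ell(\alpha)\bigr)^{s_j}=Df^{k_j}(\alpha)
\longrightarrow Dh(\alpha)=0.
\]
The first factor ranges over finitely many invertible matrices. Hence
$(Df^\ell(\alpha))^{s_j}\to0$, and $\alpha$ is attracting.
\end{proof}

\section{Hyperbolicity}

From now on $f$ is regular and $J$ is a \emph{hyperbolic set}. That is, there
are a continuous $Df$-invariant splitting $T_J\bC^n=E^s\oplus E^u$ and
constants $C>0$, $0<\lambda<1$ such that $\|Df^k|E^s\|\le C\lambda^k$ and
$\|Df^{-k}|E^u\|\le C\lambda^k$ for all $k\ge0$. The same assumptions then
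hold for $f^{-1}$.

\begin{lemma}\label{near}
For all sufficiently small $\delta>0$, every point $p$ with
$\dist(f^k(p),J)\le\delta$ for all $k\ge0$ has the following properties.
\begin{enumerate}
\item[(i)] $p\in J^+$;
\item[(ii)] If $q\in\bC^n$ and $|f^k(p)-f^k(q)|\le\delta$ for all $k\ge0$,
then $|f^k(p)-f^k(q)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $C^{-1}\lambda^{-N}-C\lambda^N\ge6$ and set $g=f^N$. Let
$v=v^s+v^u$ be a tangent vector at $x\in J$. If $|v^u|\ge|v^s|$, then
$|Dg(x)v|\ge6|v^u|\ge3|v|$. Otherwise $|Dg^{-1}(x)v|\ge3|v|$ by symmetry, where
$Dg^{-1}$ denotes the derivative of $g^{-1}$. Thus
\begin{equation}\label{three}
\max_\pm|Dg^{\pm1}(x)v|\ge3|v|\qquad(x\in J,\ v\in\bC^n).
\end{equation}
Let $\delta$ be so small that
\begin{equation}\label{close}
\|Dg^{\pm1}(z)-Dg^{\pm1}(x)\|\le1/4\qquad(x\in J,\ z\in B(x,3\delta)).
\end{equation}
For $x\in J$ and $z,w\in B(x,3\delta)$ we deduce from \eqref{three} and
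\eqref{close} that
\begin{equation}\label{two}
\max_\pm|Dg^{\pm1}(z)v|\ge2|v|,\qquad
\max_\pm|g^{\pm1}(z)-g^{\pm1}(w)|\ge2|z-w|;
\end{equation}
for the second inequality, integrate along the segment from $w$ to $z$. Put
$p_k=g^k(p)$ and pick $x_k\in J$ with $|p_k-x_k|\le\delta$. Then
$B(p_k,2\delta)\subset B(x_k,3\delta)$.

(i) Clearly $p\in K^+$. Suppose that $p\in\inte K^+$. By \eqref{Kplus} the
iterates are uniformly bounded near $p$. By Cauchy's estimates the sequence
$a_k=|Dg^k(p)v|$ is then bounded for every $v$. The first inequality in
\eqref{two} allows us to apply Lemma~\ref{double} with $\rho=0$, and we get
$a_{k+1}\le a_k/2$. Since $Dg^k(p)$ is onto, this says that
$\|Dg(p_k)\|\le1/2$ for all $k\ge0$. Using \eqref{close} twice, we find
$\|Dg\|\le1$ on $B(p_k,2\delta)$, so $g$ maps this ball into
$B(p_{k+1},2\delta)$. Hence $B(p,2\delta)\subset K^+$. This is impossible,
because $x_0\in\partial K^+$ is an interior point of that ball.

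(ii) By the second inequality in \eqref{two}, Lemma~\ref{double} with $\rho=0$
applies to the bounded sequence $a_k=|g^k(p)-g^k(q)|$. Thus $a_k\to0$. The
assertion follows, since $f,\dots,f^{N-1}$ are uniformly continuous on bounded
sets.
\end{proof}

We can now describe the interior of $K^+$.

\begin{theorem}\label{basins}
Suppose that $|\det Df|\le1$. Then there is a finite set $A=f(A)$ of
attracting periodic points such that $\dist(f^k(p),A)\to0$ locally uniformly
on $\inte K^+$.
\end{theorem}

\begin{proof}
Fix $\delta$ as in Lemma~\ref{near}. The set $L=\{z\in K:\dist(z,J)\ge\delta\}$
is compact, and it lies in $\inte K^+$ by Lemma~\ref{volume}. Let
$p\in\inte K^+$. No iterate of $p$ belongs to $J^+$, so Lemma~\ref{near}~(i)
shows that $\dist(f^k(p),J)>\delta$ for infinitely many $k$. The orbit is
bounded, so by \eqref{omega} the set $\omega(p)$ meets $L$. Now apply
Proposition~\ref{trap} with $U=\inte K^+$.
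\end{proof}

For orbits which approach $J$ we use the shadowing lemma of Anosov and Bowen
\cite[Thm.~18.1.2]{KH}. It holds for any compact hyperbolic set of a
diffeomorphism, without any assumption of local maximality. For $J$ it reads
as follows.

\medskip
\noindent\emph{For every $\eta>0$ there is $\epsilon>0$ with the following
property. If a sequence $(y_k)_{k\in\bZ}$ satisfies $\dist(y_k,J)<\epsilon$
and $|y_{k+1}-f(y_k)|<\epsilon$ for all $k$, then there is $q\in\bC^n$ with
$|f^k(q)-y_k|<\eta$ for all $k\in\bZ$.}
\medskip

\begin{proposition}\label{phase}
If $p\in K^+$ and $\omega(p)\subset J$, then $|f^k(p)-f^k(q)|\to0$ for some
$q\in J$.
\end{proposition}

\begin{proof}
Take $\delta$ for which Lemma~\ref{near} holds for both $f$ and $f^{-1}$. Let
$\epsilon\le\delta/2$ correspond to $\eta=\delta/2$ in the shadowing lemma.
Choose $m$ with $\dist(f^k(p),J)<\epsilon$ for all $k\ge m$, and $x\in J$ with
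$|x-f^m(p)|<\epsilon$. Let $q$ shadow the sequence
\[
y_k=f^{k-m}(x)\quad(k<m),\qquad y_k=f^k(p)\quad(k\ge m).
\]
The whole orbit of $q$ stays within $\delta$ of $J$. Lemma~\ref{near}~(i) for
$f$ and for $f^{-1}$ gives $q\in J^+\cap J^-=J$. Lemma~\ref{near}~(ii), applied
to $f^m(p)$ and $f^m(q)$, gives $|f^k(p)-f^k(q)|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, then a high iterate of $p$ lies in $J^+$ by
Lemma~\ref{near}~(i), and so $p\in J^+$. If (ii) holds, then $p\in\inte K^+$,
because an attracting cycle lies in this open invariant set. If (iii) holds,
then $p\notin K^+$. The three alternatives are therefore mutually exclusive.
By Proposition~\ref{escape} every $p\notin K^+$ satisfies (iii), so it remains
to treat $p\in K^+$.

Assume first that $|\det Df|\le1$. If $p\in\inte K^+$, then by
Theorem~\ref{basins} the orbit of $p$ comes arbitrarily close to one of
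finitely many attracting periodic points, and (ii) follows. If $p\in J^+$,
then $\omega(p)\subset K\cap J^+\subset J$ by \eqref{omega} and
Lemma~\ref{volume}, and Proposition~\ref{phase} gives (i).

Assume now that $|\det Df|>1$. We apply Lemma~\ref{volume} and
Theorem~\ref{basins} to $f^{-1}$. Thus $K\setminus J\subset\inte K^-$, and
$\dist(f^{-k}(z),A)\to0$ locally uniformly on $\inte K^-$, where $A$ is a
finite set of repelling periodic points of $f$. If a subsequence $f^{k_j}(p)$
converged to a point of $\inte K^-$, then the point $p=f^{-k_j}(f^{k_j}(p))$
would be at distance zero from $A$. This is excluded by hypothesis. Hence
$\omega(p)\subset J$, and Proposition~\ref{phase} again gives (i).
\end{proof}

\noindent\emph{Remark.} A repelling periodic point satisfies none of the three
alternatives. Its cycle is bounded, is not attracting, and lies in
$\inte K^-$, hence at positive distance from $J$. Such points do occur. For
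small $a\ne0$ the H\'enon map $(x,y)\mapsto(x^2-ay,x)$ is hyperbolic (see
\cite{FS}, \cite{RT}) and has an attracting fixed point at the origin. Its
inverse is a hyperbolic regular automorphism with a repelling fixed point.

\begin{thebibliography}{EaH}

\bibitem[BS]{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms
of $\bC^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math.
\textbf{103} (1991), 69--99.

\bibitem[Co]{Co} C. Conley, \emph{Isolated invariant sets and the Morse
index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem[EaH]{EaH} C. Earle and R. Hamilton, \emph{A fixed point theorem for
holomorphic mappings}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970,
61--65.

\bibitem[EH]{EH} M. Eisenberg and J. Hedlund, \emph{Expansive automorphisms of
Banach spaces}, Pacific J. Math. \textbf{34} (1970), 647--656.

\bibitem[FS]{FS} J. E. Forn\ae ss and N. Sibony, \emph{Complex H\'enon
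mappings in $\bC^2$ and Fatou--Bieberbach domains}, Duke Math. J. \textbf{65}
(1992), 345--380.

\bibitem[FM]{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of
plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9}
(1989), 67--99.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern
theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Ka]{Ka} S. Kawaguchi, \emph{Local and global canonical height
functions for affine space regular automorphisms}, arXiv:0909.3573.

\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and
hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem[RT]{RT} R. Radu and R. Tanase, \emph{A new proof of a theorem of
Hubbard--Oberste-Vorth}, arXiv:1511.03256.

\bibitem[Ri]{Ri} J. F. Ritt, \emph{On the conformal mapping of a region into a
part of itself}, Ann. of Math. \textbf{22} (1920/21), 157--160.

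\bibitem[SW]{SW} R. Shafikov and C. Wolf, \emph{Filtrations, hyperbolicity and
dimension for polynomial automorphisms of $\bC^n$}, arXiv:math/0207190.

\bibitem[Si]{Si} N. Sibony, \emph{Dynamique des applications rationnelles de
$\bP^k$}, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\end{thebibliography}

\end{document}
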